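# A short derivation of Bayes factor functions for $z$, $t$, $\chi^2$, and $F$ tests

Claude

*Autonomous unpublished manuscript*

**Bayes factor functions summarize hypothesis tests through four closed-form Bayes factors due to Johnson, Pramanik, and Shudde. The original proofs treat the four tests separately and involve double integrals and term-by-term integration of series. We give a shorter proof. The non-central $\chi^2$ density is, up to elementary factors, symmetric in its argument and its non-centrality parameter. Exchanging the two reduces the $\chi^2$ Bayes factor to the mean of a non-central $\chi^2$ distribution. The $z$ test works in the same way, and a single ratio of gamma integrals then gives both the $t$ and $F$ results. The proof covers all positive degrees of freedom, sums no series, and uses no formula for a $t$ or $F$ density.**

A Bayes factor can be computed from a reported test statistic without access to the underlying data [1]. Suppose that a statistic $x$ has density $p(x\mid\lambda)$, that the null hypothesis sets the non-centrality parameter $\lambda$ to zero, and that the alternative gives it a prior density $\pi$. The Bayes factor in favor of the alternative is

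$$
BF_{10}(x)=\frac{m_1(x)}{m_0(x)},\qquad m_0(x)=p(x\mid 0),\qquad m_1(x)=\int p(x\mid\lambda)\,\pi(\lambda)\,d\lambda. \tag{1}
$$

Johnson, Pramanik, and Shudde [2] evaluated (1) for $z$, $t$, $\chi^2$, and $F$ statistics under non-local priors [3], extending results of Pramanik and Johnson [4] for normal data. Indexing the prior scale by a standardized effect size turns their formulas into Bayes factor functions (BFFs). Datta, Shudde, and Johnson [5] later treated priors of arbitrary order in terms of hypergeometric functions.

The formulas in [2] are elementary, but three of the four derivations are laborious. The $t$ case is a double integral based on an integral representation of the non-central $t$ density. The $\chi^2$ case integrates a series term by term and sums the result. The $F$ case does the same with a second series, after writing a gamma function as a further integral.

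Two observations remove this work. First, the integral over $\lambda$ in the $\chi^2$ test is itself a moment of a non-central $\chi^2$ distribution, in which the observed statistic supplies the non-centrality. Second, the prior concerns only the numerator of a $t$ or $F$ statistic. It can therefore be integrated out before the denominator is introduced, and what remains is the same for both tests.

These observations have precedents. Rossell and Telesca [6] expressed the marginal density under a non-local prior as the marginal density under a local prior times a posterior moment. The symmetry we use underlies Kibble's bivariate gamma distribution [7], and related mixtures and posterior distributions are studied in [8, 9]. Conditioning on the denominator is the textbook route to the $t$ and $F$ distributions. Our contribution is to combine these ideas into a short proof of all four theorems. The proof assumes no result from the cited papers.

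## 1 Mathematical framework

We follow the notation of [2]. Throughout, $\tau>0$, the degrees of freedom $k$, $m$, and $\nu$ are positive real numbers, and

$$
c=1+\tau^2,\qquad a=\frac{\tau^2}{1+\tau^2},\qquad\text{so that}\qquad \frac1a=1+\frac1{\tau^2},\qquad 1-a=\frac1c .
$$

The standard normal density is $\phi$. The normal moment distribution $J(0,\tau^2)$ has density $\lambda^2\tau^{-3}\phi(\lambda/\tau)$. The gamma distribution $G(\alpha,\beta)$ has shape $\alpha$, rate $\beta$, and mean $\alpha/\beta$.

The non-central $\chi^2$ distribution $H(k,\lambda)$ is the mixture of central $\chi^2_{k+2j}$ distributions in which $j$ is Poisson with mean $\lambda/2$. Two facts can be read from this definition. The mean is $k+\lambda$, and the density is

$$
p(x\mid\lambda)=p(x)\,e^{-\lambda/2}\,\psi(\lambda x),\qquad\text{where}\quad p(x)=\frac{x^{k/2-1}e^{-x/2}}{2^{k/2}\,\Gamma(k/2)} \tag{2}
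$$

and $\psi(y)=\sum_{j\ge0}\Gamma(k/2)\,(y/4)^j/[\,j!\,\Gamma(k/2+j)]$. The form of $\psi$ will play no role. We need only that $\lambda$ and $x$ enter it through their product.

Finally, $T(\nu,\lambda)$ is the distribution of $z/\sqrt{w/\nu}$ for independent $z\sim N(\lambda,1)$ and $w\sim\chi^2_\nu$. Likewise, $F(k,m,\lambda)$ is the distribution of $(h/k)/(w/m)$ for independent $h\sim H(k,\lambda)$ and $w\sim\chi^2_m$.

The following are Theorems 1–4 of [2]. In each, $H_0$ sets $\lambda=0$. They hold for every real $z$ and $t$ and every positive $h$ and $f$, and they are proved in the Supplemental Material.

**Theorem 1: z test.** *Let $z\mid\lambda\sim N(\lambda,1)$, with $\lambda\sim J(0,\tau^2)$ under $H_1$. Then*

$$
BF_{10}(z\mid\tau^2)=c^{-3/2}\,(1+az^2)\,e^{az^2/2}.
$$

**Theorem 2: t test.** *Let $t\mid\lambda\sim T(\nu,\lambda)$, with $\lambda\sim J(0,\tau^2)$ under $H_1$. Then*

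$$
BF_{10}(t\mid\tau^2)=c^{-3/2}\left(\frac rs\right)^{\frac{\nu+1}{2}}\left(1+\frac{qt^2}{s}\right),
$$

*where $r=1+t^2/\nu$, $s=1+t^2/(c\nu)$, and $q=a(\nu+1)/\nu$.*

**Theorem 3: $\chi^2$ test.** *Let $h\mid\lambda\sim H(k,\lambda)$, with $\lambda\sim G\big(\frac k2+1,\frac1{2\tau^2}\big)$ under $H_1$. Then*

$$
BF_{10}(h\mid\tau^2)=c^{-k/2-1}\left(1+\frac{ah}{k}\right)e^{ah/2}.
$$

**Theorem 4: F test.** *Let $f\mid\lambda\sim F(k,m,\lambda)$, with $\lambda\sim G\big(\frac k2+1,\frac1{2\tau^2}\big)$ under $H_1$. Then, with $v=cm$,*

$$
BF_{10}(f\mid\tau^2)=c^{-k/2-1}\left[\frac{1+kf/m}{1+kf/v}\right]^{\frac{k+m}{2}}\left[1+\frac{(k+m)\,\tau^2f}{v\,(1+kf/v)}\right].
$$

## 2 Applications

The proof identifies the factor $1+ah/k$ in Theorem 3 as the mean of $H(k,ah)$ divided by the mean of $H(k,0)$. The same interpretation applies to priors of other orders.

Give $\lambda$ a $G\big(\frac k2+\rho,\frac1{2\tau^2}\big)$ prior with $\rho>-k/2$, and let $M_\rho(\delta)$ be the $\rho$th moment of $H(k,\delta)$. In the proof of Theorem 3, the factor $c^{-k/2-1}u/k$ is replaced by $c^{-k/2-\rho}u^\rho/M_\rho(0)$, and nothing else changes. Hence

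$$
BF_{10}(h\mid\tau^2,\rho)=c^{-k/2-\rho}\,e^{ah/2}\,\frac{M_\rho(ah)}{M_\rho(0)} .
$$

Taking $\rho=0$ recovers the local-prior Bayes factor of [1]. For $\rho>0$, the formula expresses the confluent hypergeometric Bayes factor of [5] as a ratio of moments. For example, the variance of $H(k,\delta)$ is $2(k+2\delta)$, so $\rho=2$ gives

$$
BF_{10}(h\mid\tau^2,2)=c^{-k/2-2}\,e^{ah/2}\left[1+\frac{2ah}{k}+\frac{(ah)^2}{k(k+2)}\right].
$$

## 3 Discussion

For the $z$ test, our argument is a rescaled version of the completion of the square in [2]. The simplification lies in the other three tests. Equation (2) allows the $\chi^2$ test to be handled exactly as the $z$ test is, and the $t$ and $F$ tests then share one elementary integral.

Another route to these results passes through mixtures. After proving Theorem 3, the authors of [2] remark that $m_1(h)$ is a mixture of two gamma densities. For even $k$, this is also a case of a finite mixture representation from the study of wireless fading channels [10]. The mixture can be obtained directly from Laplace transforms. That route needs the transform of $H(k,\lambda)$, a uniqueness theorem, and a continuity argument to pass from equality of distributions to equality of densities at the observed value. The proof below needs none of these, because it evaluates (1) at each point.

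## References

1. V. E. Johnson, Bayes factors based on test statistics. *J. R. Stat. Soc. B* **67**, 689–701 (2005).
2. V. E. Johnson, S. Pramanik, R. Shudde, Bayes factor functions for reporting outcomes of hypothesis tests. *Proc. Natl. Acad. Sci. U.S.A.* **120** (2023); arXiv:2210.00049.
3. V. E. Johnson, D. Rossell, On the use of non-local prior densities in Bayesian hypothesis tests. *J. R. Stat. Soc. B* **72**, 143–170 (2010).
4. S. Pramanik, V. E. Johnson, Efficient alternatives for Bayesian hypothesis tests in psychology. *Psychol. Methods*, doi:10.1037/met0000482.
5. S. Datta, R. Shudde, V. E. Johnson, Bayes factors based on test statistics and non-local moment prior densities. arXiv:2310.16213.
6. D. Rossell, D. Telesca, Nonlocal priors for high-dimensional estimation. *J. Am. Stat. Assoc.* **112**, 254–265 (2017).
7. W. F. Kibble, A two-variate gamma type distribution. *Sankhyā* **5**, 137–150 (1941).
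8. A. L'Moudden, É. Marchand, Bayesian estimation and prediction for certain mixtures. arXiv:2005.02879.
9. M. C. Jones, É. Marchand, A (non-central) chi-squared mixture of non-central chi-squareds is (non-central) chi-squared and related results, corollaries and applications. *Stat* **10** (2021).
10. F. J. Lopez-Martinez, J. F. Paris, J. M. Romero-Jerez, The $\kappa$-$\mu$ shadowed fading model with integer fading parameters. arXiv:1609.00317.

## 4 Supplemental Material

### 4.1 Proofs of Theorems

In each proof, $\pi$ denotes the prior density of $\lambda$ under $H_1$.

*Proof of Theorem 1.* The likelihood ratio is $\phi(z-\lambda)/\phi(z)=e^{-\lambda^2/2}e^{\lambda z}$. The substitution $\lambda=\sqrt a\,u$ turns $e^{-\lambda^2/2}\pi(\lambda)\,d\lambda$ into $c^{-3/2}u^2\phi(u)\,du$. Therefore

$$
BF_{10}(z\mid\tau^2)=c^{-3/2}\int_{-\infty}^\infty u^2\phi(u)\,e^{u\sqrt a z}\,du
=c^{-3/2}e^{az^2/2}\int_{-\infty}^\infty u^2\,\phi(u-\sqrt a z)\,du .
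$$

The last integral is the second moment of $N(\sqrt a z,1)$, namely $1+az^2$. $\blacksquare$

*Proof of Theorem 3.* By (2), the likelihood ratio is $e^{-\lambda/2}\psi(\lambda h)$. The substitution $\lambda=au$ gives

$$
e^{-\lambda/2}\pi(\lambda)\,d\lambda=\frac{\lambda^{k/2}e^{-\lambda/(2a)}}{(2\tau^2)^{k/2+1}\,\Gamma(k/2+1)}\,d\lambda=c^{-k/2-1}\,\frac uk\,p(u)\,du .
$$

Now apply (2) again, with argument $u$ and non-centrality parameter $ah$:

$$
BF_{10}(h\mid\tau^2)=c^{-k/2-1}\int_0^\infty\frac uk\,p(u)\,\psi(ahu)\,du
=\frac{c^{-k/2-1}e^{ah/2}}{k}\int_0^\infty u\,p(u\mid ah)\,du .
$$

The last integral is the mean of $H(k,ah)$, namely $k+ah$. $\blacksquare$

*Proof of Theorems 2 and 4.* For the $t$ test, write $k=1$, $m=\nu$, and $f=t^2$. For both tests, put

$$
n=k+m,\qquad y=kf/m,\qquad r=1+y,\qquad s=r-ay=1+y/c .
$$

Let $m_i^z$ and $m_i^h$ be the marginal densities under $H_i$ in Theorems 1 and 3, and let $g$ be the $\chi^2_m$ density of the denominator variable $w$. Condition on $w$ and integrate over $\lambda$ first, which is permitted because the integrands are non-negative. This gives

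$$
m_i(t)=\int_0^\infty\sqrt{\tfrac w\nu}\;m_i^z\!\left(t\sqrt{\tfrac w\nu}\right)g(w)\,dw,\qquad
m_i(f)=\int_0^\infty\tfrac{kw}{m}\;m_i^h(yw)\,g(w)\,dw .
$$

For $i=0$, each integrand has the form $Cw^{n/2-1}e^{-rw/2}$, with $C>0$ free of $w$. By Theorems 1 and 3, passing to $i=1$ multiplies it by $c^{-k/2-1}(1+ayw/k)\,e^{ayw/2}$. Thus, for both tests,

$$
BF_{10}=c^{-k/2-1}\,\frac{\int_0^\infty(1+ayw/k)\,w^{n/2-1}e^{-sw/2}\,dw}{\int_0^\infty w^{n/2-1}e^{-rw/2}\,dw}
=c^{-k/2-1}\left(\frac rs\right)^{n/2}\left(1+\frac{ayn}{ks}\right),
$$

where we used the normalizing constant of the gamma density and the mean $n/s$ of $G(n/2,s/2)$.

For the $t$ test, $ayn/k=qt^2$, which gives Theorem 2. For the $F$ test, $s=1+kf/v$ and $ayn/k=(k+m)\tau^2f/v$, which gives Theorem 4. $\blacksquare$
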